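\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\cS}{\mathscr S}
\newcommand{\cC}{\mathscr C}
\newcommand{\cR}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title{Generalized mass action systems:\\
Global stability of complex balancing equilibria\\
and robustness of the Deficiency Zero Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under mass action kinetics, a complex balancing equilibrium attracts its whole stoichiometric compatibility class.
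We prove that this does not require the kinetic orders to equal the stoichiometric coefficients.
Every weakly reversible network has a threshold $\eps>0$, depending on the network only, with the following property.
If the kinetic complexes deviate from the complexes by less than $\eps$, then, for all rate constants,
every complex balancing equilibrium is linearly stable and a global attractor of its class,
and every class is permanent.
For deficiency zero, every class contains such an equilibrium.
Thus the Deficiency Zero Theorem, including global convergence,
holds on a neighborhood of mass action kinetics that does not shrink as rate constants and conserved quantities vary.
The result extends to kinetic orders that depend on the reaction and on the state.
The entropy is not a Lyapunov function in this setting.
We replace it by polyhedral functions, constructed uniformly for all equilibria and all distances from equilibrium.
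\end{abstract}

\noindent\textbf{Key words.}
chemical reaction network theory, generalized mass action kinetics, complex balancing,
global attractor, polyhedral Lyapunov functions

\smallskip\noindent\textbf{AMS subject classifications.} 92C42, 34D23, 37C75

\section{Introduction}

The Deficiency Zero Theorem of Horn, Jackson, and Feinberg \cite{HJ72,Horn72,Fein72}
concerns weakly reversible networks of deficiency zero with mass action kinetics.
For all rate constants, it provides a unique positive equilibrium in every stoichiometric compatibility class,
and this equilibrium is complex balancing and asymptotically stable.
That complex balancing equilibria attract their entire class was long known as the Global Attractor Conjecture.
After many partial results, e.g.\ \cite{And11,CNP13,GMS14},
proofs have recently been given via toric differential inclusions \cite{Cra26}
and via the boundedness and persistence of weakly reversible systems \cite{OAI1};
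see \cite{LH26} for an account and \cite{OAI2} for permanence.

These results assume that the exponents in the rate functions are exactly the stoichiometric coefficients.
In crowded or otherwise non-ideal media, this is at best approximately true.
M\"uller and Regensburger \cite{MR12} therefore introduced generalized mass action systems,
in which the exponents are given by separate kinetic complexes.
They obtained existence and uniqueness of complex balancing equilibria from sign vectors,
and they named stability as the most important next problem.
Existence and uniqueness are now well understood,
including their robustness under perturbations of the kinetic orders \cite{MHR19}.
Much less is known about stability.
Planar systems can already oscillate \cite{BHMR19},
and piecewise linear Lyapunov functions are available only for special networks \cite{BG14,AA16}.
For linear stability, there are necessary conditions \cite{BMR20} and sufficient conditions \cite{MR24},
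but, as pointed out in \cite{MR24}, the latter do not cover all classical complex balancing equilibria.
In particular, these results leave open whether the stability in the Deficiency Zero Theorem
survives any error in the exponents for all rate constants.

In this work, we show that it does, and that it does so globally.
Our main result, Theorem~\ref{gmak}, assigns to every weakly reversible network a number $\eps>0$.
Whenever the kinetic complexes deviate from the complexes by less than $\eps$,
every complex balancing equilibrium is a linearly stable global attractor, for all rate constants.
For deficiency zero, every class contains one.
For arbitrary deficiency, every class is permanent and contains a positive equilibrium.
Deviation zero includes mass action kinetics,
so the global attractor theorem, the permanence theorem \cite{OAI2}, and the existence theorem of Boros \cite{Bor19}
are special cases. None of them is used in the proof.
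Theorem~\ref{general} gives the same conclusions for rate functions that are not power laws.

The essential point is that $\eps$ is independent of the rate constants and of the class.
This does not follow by continuity.
The parameters range over a noncompact set,
and a small error in a fast reaction can outweigh all dissipation in a slow one.
Indeed, the Lyapunov function of Horn and Jackson fails for arbitrarily small deviations, see Section~\ref{sec:exa}.
Earlier robustness results of a related kind treat planar power-law systems \cite{CNP13}
or perturb the rate constants of a given complex balanced mass action system \cite{Yu22}.

The closest earlier work in method is \cite{OAI1}.
There, a polyhedral function is constructed whose slopes approximate the logarithmic concentrations
within a prescribed tolerance, for a fixed reference point and in the limit of large distance from it.
Our main tool, Theorem~\ref{approx}, provides such functions at every distance from every reference point,
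with one common margin.
This uniformity allows us to halve the logarithmic distance to equilibrium again and again,
as in a small-gain argument of control theory.
We take three ideas from \cite{OAI1}: the tolerance function \eqref{tol},
the use of the set where the polyhedral function is constant,
and the hierarchy of constants in Case~2 of the proof of Theorem~\ref{approx}.
Case~1 adapts the familiar lifting construction for power diagrams \cite{Aur87}.
Comparing fluxes by ordering the monomials goes back to \cite{And11,Cra19,Mue23}.

Some restriction on the kinetic complexes is necessary,
and $\eps$ can be exponentially small in the number of species, see Section~\ref{sec:exa}.
Our proof of global stability does not produce a value of $\eps$.
For linear stability, we give an explicit one.

\subsection*{Organization of the work}

Section~\ref{sec:crn} fixes the setting and defines the deviation from mass action kinetics.
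In Section~\ref{sec:cbe}, we construct the polyhedral functions,
use them to prove invariance and attraction, and derive the main results.
Section~\ref{sec:exa} contains three examples, and Section~\ref{sec:con} lists open questions.
The explicit bound for linear stability is proved in the Appendix.

\subsection*{Notation}

The set of positive reals is $\RR_>$.
For vectors, $\|\cdot\|$ is the maximum norm, $\|\cdot\|_1$ the sum norm, and $|\cdot|$ the Euclidean norm.
We write $x^y=\prod_i x_i^{y_i}$, and $t^\pm=\max(\pm t,0)$ for $t\in\RR$.
Given functions $\varphi_1,\dots,\varphi_n$ of one variable, we set $\varphi(u)=(\varphi_1(u_1),\dots,\varphi_n(u_n))$.
Throughout, $Q=[-1,1]^n$.

\section{Chemical reaction networks}\label{sec:crn}

We use the terminology of \cite{MR12}.
A \emph{chemical reaction network} $(\cS,\cC,\cR)$ has $n$ species,
a set $\cC\subset\RR^n$ of $m$ complexes, and a set $\cR$ of reactions.
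A reaction $a\in\cR$ is an edge $y_a\to y_a'$ between two different complexes,
and every complex occurs in some reaction.
The $l$ connected components of this graph are the \emph{linkage classes}.
The network is \emph{weakly reversible} if they are strongly connected.
The \emph{stoichiometric subspace} is $S=\spann\{y_a'-y_a \mid a\in\cR\}$, its dimension is $s$,
and the \emph{deficiency} is $\delta=m-l-s$.
By a \emph{class} we mean the positive part $(x'+S)\cap\RR^n_>$ of a stoichiometric compatibility class, where $x'\in\RR^n_>$.

A vector $\kappa\in\RR^\cR_>$ is a \emph{circulation} if
\[
\sum_{a:\,y_a=y}\kappa_a=\sum_{a:\,y_a'=y}\kappa_a\qquad\text{for all } y\in\cC .
\]
We need two standard facts.
First, every weakly reversible network has a circulation \cite[Lemma~3.3]{MR12}.
Second, if $\delta=0$, then every $\kappa\in\RR^\cR_>$ with $\sum_a\kappa_a(y_a'-y_a)=0$ is a circulation \cite{Fein72}.

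A \emph{kinetics} is a family $v=(v_a)_{a\in\cR}$ of $C^1$ functions $v_a\colon\RR^n_>\to\RR_>$.
It defines the ODE
\begin{equation}\label{ode}
\frac{dx}{dt}=\sum_{a\in\cR}v_a(x)\,(y_a'-y_a).
\end{equation}
A point $x^*\in\RR^n_>$ is a \emph{complex balancing equilibrium} if $v(x^*)$ is a circulation.
A positive equilibrium is \emph{linearly stable}
if the restriction of the Jacobian matrix to $S$ has only eigenvalues with negative real part.
It is a \emph{global attractor} if it is Lyapunov stable and all solutions in its class converge to it.
A class is \emph{permanent} if it has a compact subset in which every solution in the class eventually remains.

\subsection{Generalized mass action systems}

A \emph{generalized mass action system} assigns a kinetic complex $\tilde y\in\RR^n$ to each complex $y$
and a rate constant $k_a>0$ to each reaction $a$. Its kinetics is
\[
v_a(x)=k_a\,x^{\tilde y_a}.
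\]
Mass action kinetics is the case $\tilde y=y$.

\begin{definition}
The \emph{deviation} of the kinetic complexes is
\[
\Delta=\max_{y,z}\ \inf_{c>0}\ \frac{\|c\,(\tilde y-\tilde z)-(y-z)\|_1}{\|y-z\|_1},
\]
where $y\ne z$ range over complexes in a common linkage class.
\end{definition}

Clearly, $\Delta$ is small if every $\tilde y$ is close to $y$.
However, $\Delta$ only measures the directions of the differences $\tilde y-\tilde z$.
It does not change if the kinetic complexes of a linkage class are translated or multiplied by a positive number.

\subsection{Variable kinetic orders}

We also allow kinetic orders that vary with the state,
and we allow non-ideal activities in the spirit of \cite{Son01}.
Let $L\ge1$. An \emph{$L$-potential} is a family $\mu=(\mu_1,\dots,\mu_n)$ of $C^1$ functions $\mu_i\colon\RR_>\to\RR$ with
\[
1/L\le t\,\mu_i'(t)\le L\qquad\text{for all } t>0 .
\]
Each $\mu_i$ is a diffeomorphism onto $\RR$. The ideal case is $\mu_i=\ln$ and $L=1$.

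\begin{definition}\label{aligned}
The \emph{kinetic order} of reaction $a$ at $x$, relative to $\mu$, is the vector $\tilde y_a(x)$ with entries
$\mu_i'(x_i)^{-1}\,\partial\ln v_a/\partial x_i$.
The kinetics is \emph{$\eta$-aligned} if,
for any two reactions $a,b$ in one linkage class with $y_a\ne y_b$, there is $c>0$ such that
\[
\|c\,(\tilde y_a(x)-\tilde y_b(x))-(y_a-y_b)\|_1\le\eta\,\|y_a-y_b\|_1\qquad\text{for all } x\in\RR^n_> .
\]
\end{definition}

A generalized mass action kinetics is $\eta$-aligned relative to $\mu_i=\ln$ for every $\eta>\Delta$.
Alignment is not affected if all rates of a linkage class are multiplied by a common positive $C^1$ function,
such as the reciprocal of the denominator in a reversible Michaelis--Menten law.

\section{Stability of complex balancing equilibria}\label{sec:cbe}

Let $x^*$ be a complex balancing equilibrium and $\xi=\ln x-\ln x^*$.
The entropy of Horn and Jackson has gradient $\xi$.
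It decreases under mass action kinetics
because the normalized rates $v_a(x)/v_a(x^*)$ are ordered like the numbers $\sca{\xi}{y_a}$.
For perturbed kinetic orders, this ordering can fail near the hyperplanes $\sca{\xi}{y-z}=0$.
We therefore look for a convex function whose gradient is close to $\xi$,
but lies exactly on such a hyperplane whenever $\xi$ is near it.
On the set $\|\xi\|\le R$, ``near'' must mean a fixed fraction of $R$, for all $R$ and all $x^*$.

\subsection{Polyhedral functions}

We fix $L\ge1$. The following notion covers the maps $u\mapsto(x_i^*\e^{Ru_i})_i$ for all $x^*$ and $R>0$,
as well as their linearizations.

\begin{definition}
A \emph{chart} is a family $\varphi=(\varphi_1,\dots,\varphi_n)$ of $C^1$ functions $\RR\to\RR$ with $\varphi_i'>0$
for which there is a \emph{rate} $R\ge0$ such that
\begin{equation}\label{chart}
L^{-2}\,\e^{R(t'-t)/L}\le\frac{\varphi_i'(t')}{\varphi_i'(t)}\le L^2\,\e^{RL(t'-t)}
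\qquad\text{for all $i$ and all } t\le t' .
\end{equation}
A \emph{polyhedral function} has the form
\[
V(x)=\max_{r\in\Lambda}\,\bigl(\sca{r}{x}-b_r\bigr)
\]
with a finite nonempty set $\Lambda\subset Q$ of \emph{slopes} and $b_r\in\RR$.
A slope is \emph{active} at $x$ if it attains the maximum.
Given a chart $\varphi$ and a function $E\colon Q\to\RR_>$, we call $V$ \emph{fine} on a set $O\subseteq\RR^n$ if
\[
\|u-r\|<E(r)\qquad\text{for all $u\in O$ and all slopes $r$ active at } \varphi(u).
\]
\end{definition}

A maximum of finitely many polyhedral functions is polyhedral.
Each of its active slopes is active for one of the functions that attain the maximum.
Further, a polyhedral function satisfies
\begin{equation}\label{between}
\min_{r\in\Lambda}\sca{r}{x}\le V(x)-V(0)\le\max_{r\in\Lambda}\sca{r}{x}.
\end{equation}
In the next result, $E$ need not be continuous or bounded away from zero,
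and the sizes of $\varphi_1',\dots,\varphi_n'$ relative to each other are arbitrary.

\begin{theorem}\label{approx}
For every function $E\colon Q\to\RR_>$ there is $\eps>0$ with the following property.
For every chart, there is a polyhedral function that is fine on $Q$ and whose slopes all satisfy $E(r)\ge\eps$.
\end{theorem}

\begin{proof}
We argue by contradiction.
We pass to a smallest box on which the construction fails along a sequence of charts,
and then we assemble a suitable function on this box from functions on smaller boxes.

Suppose that, for each $\nu\in\mathbb N$, there is a chart $\varphi^\nu$, with rate $R_\nu$,
for which the assertion fails with $\eps=1/\nu$.
Fix a free ultrafilter on $\mathbb N$.
``Almost all $\nu$'' means all $\nu$ in some member of the ultrafilter, and limits are taken along it.
Thus every real sequence has a limit in $[-\infty,\infty]$,
and finitely many statements that hold for almost all $\nu$ do so simultaneously.

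A \emph{box} is a set $B=\prod_i[\alpha_i,\beta_i]\subseteq Q$ with $\alpha_i\le\beta_i$.
We write $B^\rho=\prod_i[\alpha_i-\rho,\beta_i+\rho]$.
Call $B$ \emph{good} if there are a radius $\rho\in(0,1]$ and polyhedral functions $V^\nu$ such that
\begin{itemize}
\item the set of slopes of $V^\nu$ is independent of $\nu$ and contained in $B$, and
\item for almost all $\nu$, the function $V^\nu$ is fine on $B^\rho$ for the chart $\varphi^\nu$.
\end{itemize}
Otherwise call $B$ \emph{bad}.
The box $Q$ is bad, since a finite set of slopes satisfies $E(r)\ge1/\nu$ for all large $\nu$.
A single point $r$ is good: use the slope $r$ alone and $\rho<E(r)$.

The intersection $B$ of a chain of bad boxes is a bad box.
Indeed, suppose it is good with radius $\rho$.
By compactness, some member of the chain lies in $B^{\rho/2}$.
This member contains $B$, so it is good with the same functions and radius $\rho/2$, a contradiction.
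By Zorn's lemma, there is a bad box $B$ all of whose proper sub-boxes are good.
We will show that $B$ is good.

The set $J=\{i\mid\alpha_i<\beta_i\}$ is nonempty.
Translating a chart, or multiplying it by a positive number, does not affect which boxes are good.
Hence we may assume
\[
\varphi^\nu(\alpha)=0\qquad\text{and}\qquad\max_{i\in J}\,(\varphi^\nu_i)'(\beta_i)=1 .
\]
From now on, we omit the index $\nu$. All estimates are meant for almost all $\nu$.

\medskip
\emph{Case 1: $\lim R<\infty$.}
Let $I=\{i\in J\mid\lim\varphi_i'(\beta_i)>0\}$, which is nonempty.
By \eqref{chart}, there are constants $c_1,c_2>0$ with $2c_1\le\varphi_i'\le2c_2$ on $[-2,2]$ for $i\in I$,
whereas $\varphi_i\to0$ uniformly on $[-2,2]$ for $i\in J\setminus I$.
Let $B_I=\prod_{i\in I}[\alpha_i,\beta_i]$. For $p\in B_I$ and $u\in[-2,2]^n$, put
\begin{align*}
G(u)&=\sum_{i\in I}\int_{\alpha_i}^{u_i}t\,\varphi_i'(t)\,dt+\sum_{i\notin J}\alpha_i\,\varphi_i(u_i),\\
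D(p,u)&=\sum_{i\in I}\int_{p_i}^{u_i}(t-p_i)\,\varphi_i'(t)\,dt .
\end{align*}
Then $c_1|u_I-p|^2\le D(p,u)\le c_2|u_I-p|^2$.

The proper sub-box $B_p=\{u\in B\mid u_I=p\}$ is good, say with function $V_p$ and radius $\rho_p$.
All slopes of $V_p$ satisfy $r_I=p$ and $r_i=\alpha_i$ for $i\notin J$. So \eqref{between} gives
\[
V_p(\varphi(u))-V_p(0)=\sum_{i\in I}p_i\,\varphi_i(u_i)+\sum_{i\notin J}\alpha_i\,\varphi_i(u_i)+o(1),
\]
uniformly in $u\in[-2,2]^n$.
The two sums add up to $G(u)-D(p,u)$ plus a term independent of $u$.
After adding a constant to $V_p$, we therefore have
\begin{equation}\label{cap}
V_p(\varphi(u))-G(u)=c_1\rho_p^2-D(p,u)+o(1).
\end{equation}

The open balls $\{u_I\mid c_2|u_I-p|^2<c_1\rho_p^2/2\}$ do not depend on $\nu$, and they cover $B_I$.
Choose a finite subcover, with set of centers $P$.
Choose $0<\rho\le\min_{p\in P}\rho_p$ so small that it covers the projection of $B^\rho$ as well,
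and set $V=\max_{p\in P}V_p$.

Let $u\in B^\rho$. By \eqref{cap},
\[
V(\varphi(u))-G(u)\ge\min_{p\in P}c_1\rho_p^2/2-o(1),
\]
while $V_p(\varphi(u))-G(u)\le o(1)$ for every $p\in P$ with $|u_I-p|\ge\rho_p$.
Hence, if $V_p$ attains the maximum at $\varphi(u)$, then $|u_I-p|<\rho_p$.
This implies $u\in B_p^{\rho_p}$, where $V_p$ is fine.
So $V$ is fine on $B^\rho$, and $B$ is good.

\medskip
\emph{Case 2: $\lim R=\infty$.}
Let $I=\{i\in J\mid\lim R^{-1}\ln\varphi_i'(\beta_i)=0\}$, which is again nonempty.
We integrate \eqref{chart} to obtain two estimates.
For $i\in J$ and $0<\gamma\le\beta_i-\alpha_i$,
\begin{equation}\label{upper}
|\varphi_i(t)|\le3L^2\,\e^{-\gamma R/L}\qquad\text{if } -2\le t\le\beta_i-\gamma .
\end{equation}
For $i\in I$ and $0<\gamma\le(\beta_i-\alpha_i)/2$, integration over $[\beta_i-2\gamma,\beta_i-\gamma]$ gives
\begin{equation}\label{lower}
\varphi_i(\beta_i-\gamma)\ge\gamma L^{-2}\,\e^{-2L\gamma R}\,\varphi_i'(\beta_i)=\e^{-2L\gamma R-o(R)} .
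\end{equation}
For $i\in J\setminus I$, the number $\varphi_i'(\beta_i)$ is exponentially small in $R$.
By \eqref{chart}, so is $|\varphi_i|$ on $[-2,\beta_i+\rho_*]$, if $\rho_*\in(0,1]$ is small enough.
For $i\in I$, the negative part of $\varphi_i$ is exponentially small on $[-2,2]$,
by \eqref{upper} with $\gamma=\beta_i-\alpha_i$.
Hence there is $\sigma>0$ such that
\begin{equation}\label{small}
2\sum_{i\in J\setminus I}|\varphi_i(u_i)|+2\sum_{i\in I}\varphi_i(u_i)^-\le\e^{-\sigma R}
\qquad\text{for } u\in B^{\rho_*}.
\end{equation}

For $k=0,\dots,|I|$, we now choose numbers $\gamma_k,\rho_k>0$, independent of $\nu$.
Start with $\gamma_0\le\sigma/(3L)$ and $\gamma_0\le\min_{i\in I}(\beta_i-\alpha_i)/2$.
Given $\gamma_k$, consider for each $U\subseteq I$ with $|U|=k$ the box
\[
B_U=\{u\in B\mid u_i\le\beta_i-\gamma_k\text{ for } i\in U,\ \ u_i=\beta_i\text{ for } i\in I\setminus U\}.
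\]
It is a proper sub-box of $B$, so it is good, with a function $V_U$ that we normalize by $V_U(0)=0$.
Let $\rho_k\le\gamma_k$ be a radius that works for all these $U$,
and then choose $\gamma_{k+1}<\rho_k/(3L^2)$.
With $\tau_k=\e^{-3L\gamma_kR}$, we have
\begin{equation}\label{scales}
\e^{-\sigma R}\le\tau_0,\qquad\tau_k=o(\tau_{k+1}),\qquad\e^{-\rho_kR/L}=o(\tau_{k+1}).
\end{equation}
Set
\[
V=\max_{U\subseteq I}\,\bigl(V_U+\tau_{|U|}\bigr),\qquad\rho=\min(\rho_*,\rho_0,\dots,\rho_{|I|}).
\]

Let $u\in B^\rho$ and $x=\varphi(u)$, and write $\ell_U=\sca{\beta}{x}-V_U(x)$.
For a slope $r$ of $V_U$, the difference $\beta_i-r_i$ lies in $[\gamma_{|U|},2]$ for $i\in U$,
lies in $[0,2]$ for $i\in J\setminus I$, and vanishes otherwise.
By \eqref{between}, \eqref{small}, and \eqref{scales},
\begin{equation}\label{loss}
\gamma_{|U|}\sum_{i\in U}x_i^+-\tau_0\le\ell_U\le2\sum_{i\in U}x_i^++\tau_0 .
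\end{equation}
Now let $U$ attain the maximum in $V(x)$, that is, let it minimize $\ell_U-\tau_{|U|}$. Put $k=|U|$.

Comparison with the empty set gives $\ell_U-\tau_k\le\ell_\emptyset-\tau_0\le0$.
By \eqref{loss}, $\gamma_kx_i\le2\tau_k$ for $i\in U$.
Since $\tau_k=o(\varphi_i(\beta_i-\gamma_k))$ by \eqref{lower}, it follows that
\[
u_i<\beta_i-\gamma_k\qquad\text{for } i\in U .
\]
Next, suppose that $u_j<\beta_j-\rho_k$ for some $j\in I\setminus U$.
Then $u_i\le\beta_i-\rho_k$ for all $i\in U\cup\{j\}$.
By \eqref{loss}, \eqref{upper}, and \eqref{scales},
\[
\ell_{U\cup\{j\}}-\tau_{k+1}\le6nL^2\e^{-\rho_kR/L}+\tau_0-\tau_{k+1}<-\tau_0-\tau_k\le\ell_U-\tau_k ,
\]
which contradicts the choice of $U$.
Hence $u_j\ge\beta_j-\rho_k$ for all $j\in I\setminus U$.
Altogether $u\in B_U^{\rho_k}$, where $V_U$ is fine.
So $V$ is fine on $B^\rho$, and $B$ is good.

\medskip
In both cases, we have contradicted the choice of $B$.
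\end{proof}

\subsection{Invariance and attraction}\label{sec:att}

Fix a weakly reversible network.
Let $\mathcal D$ consist of the unit vectors of $\RR^n$
and of all differences $y-z$ of distinct complexes in a common linkage class. Define
\begin{equation}\label{tol}
E(r)=\min\Bigl(\Bigl\{\frac14\Bigr\}\cup
\Bigl\{\frac{|\sca{r}{d}|}{2\|d\|_1}\ \Big|\ d\in\mathcal D,\ \sca{r}{d}\ne0\Bigr\}\Bigr).
\end{equation}
For the rest of this section, $\eps$ is the number that Theorem~\ref{approx} provides for this function $E$.
It depends only on the network and on $L$.

The next result uses nothing about the rates except their order.

\begin{proposition}\label{attract}
Let $g=(g_1,\dots,g_n)$ be such that $u\mapsto g(Ru)$ is a chart for every $R>0$.
Put $\Omega=g(\RR^n)$, $x^*=g(0)$, and $\xi=g^{-1}\colon\Omega\to\RR^n$.
Let $\kappa$ be a circulation, let $R_0\ge0$, and let $w_a\colon\Omega\to\RR$, $a\in\cR$, be locally Lipschitz.
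Assume that, for all $x\in\Omega$ and all reactions $a,b$ in one linkage class,
\begin{equation}\label{order}
\sca{\xi(x)}{y_a-y_b}>\eps\,\|y_a-y_b\|_1\max(\|\xi(x)\|,R_0)\quad\Longrightarrow\quad w_a(x)>w_b(x).
\end{equation}
Then the ODE $\frac{dx}{dt}=f(x)=\sum_a\kappa_aw_a(x)(y_a'-y_a)$ on $\Omega$ has the following properties.
\begin{enumerate}
\item Every solution exists for all $t\ge0$, and $\|\xi(x(t))\|\le\frac14\max\bigl(R_0,\|\xi(x(0))\|/\eps\bigr)$.
\item If $x(0)\in x^*+S$, then $\limsup_{t\to\infty}\|\xi(x(t))\|\le R_0/4$.
\item There is an equilibrium in $(x^*+S)\cap\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $R>0$, the set $X_R=\{x\in\Omega\mid\|\xi(x)\|\le R\}$ is a product of compact intervals.
Let $R>0$ with $R\ge R_0$, and let $V$ be the function given by Theorem~\ref{approx} for the chart $u\mapsto g(Ru)$.

Suppose that $r$ is active at $x\in X_R$, and put $u=\xi(x)/R\in Q$.
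If $d\in\mathcal D$ and $\sca{r}{d}\neq0$, then $|\sca{r}{d}|\ge2E(r)\|d\|_1$ by \eqref{tol},
while $|\sca{u-r}{d}|<E(r)\|d\|_1$.
Since $E(r)\ge\eps$, we obtain, for $\pm d\in\mathcal D$,
\begin{equation}\label{margin}
\sca{r}{d}>0\quad\Longrightarrow\quad\sca{\xi(x)}{d}>\eps R\,\|d\|_1 .
\end{equation}

\emph{The minimum set of $V$.}
Applied to the unit vectors, \eqref{margin} shows that only the slope $0$ is active on $X_{\eps R}$.
Hence $V\ge V(x^*)$ everywhere, and the slope $0$ is active exactly on the closed convex set
$K=\{x\in\RR^n\mid V(x)=V(x^*)\}$.
As $E(0)=1/4$, we have $K\cap X_R\subseteq X_{R/4}$.
So $K$ contains $x^*$ and does not meet the boundary of $X_R$. By convexity,
\begin{equation}\label{sandwich}
X_{\eps R}\subseteq K\subseteq X_{R/4}.
\end{equation}

\emph{Decrease of $V$.}
We claim that every slope $r$ active at $x\in X_R$ satisfies
\begin{equation}\label{decrease}
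\sca{r}{f(x)}\le0,\qquad\text{with equality only if } r\in S^\perp .
\end{equation}
For a linkage class $\mathscr L$ and $\theta\in\RR$, let $\mathscr L_\theta=\{y\in\mathscr L\mid\sca{r}{y}>\theta\}$.
Writing each $\sca{r}{y_a'-y_a}$ as an integral over $\theta$, we get
\[
\sca{r}{f(x)}=\sum_{\mathscr L}\int_\RR
\Bigl(\ \sum_{b\text{ enters }\mathscr L_\theta}\kappa_bw_b(x)-\sum_{a\text{ leaves }\mathscr L_\theta}\kappa_aw_a(x)\Bigr)\,d\theta .
\]
Since $\kappa$ is a circulation, the entering and the leaving reactions have the same total weight $\kappa$.
If $a$ leaves and $b$ enters $\mathscr L_\theta$, then $\sca{r}{y_a-y_b}>0$.
By \eqref{margin}, \eqref{order}, and $\max(\|\xi(x)\|,R_0)\le R$, this implies $w_a(x)>w_b(x)$.
Thus the integrand is negative if some reaction enters or leaves $\mathscr L_\theta$, and it is zero otherwise.
If $r\notin S^\perp$, the first case occurs for some $\mathscr L$ and an interval of values $\theta$.
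This proves \eqref{decrease}.

The right derivative of $V(x(t))$ is the maximum of $\sca{r}{f(x(t))}$ over the active slopes.
So $V$ does not increase along a solution as long as it stays in $X_R$.
By \eqref{sandwich}, $K$ is compact and lies in the interior of $X_R$.
Hence $K$ is forward invariant, and solutions starting in $K$ exist for all $t\ge0$.

\emph{Statement 1.}
If $R>\max(R_0,\|\xi(x(0))\|/\eps)$, then $x(0)\in K$ by \eqref{sandwich},
and hence $x(t)\in X_{R/4}$ for all $t\ge0$.
Now let $R$ decrease to this maximum.

\emph{Statement 2.}
By Statement 1, $R_\infty=\limsup_{t\to\infty}\|\xi(x(t))\|$ is finite.
Take any $R>\max(R_\infty,R_0)$.
The solution eventually stays in $X_R$, so $V(x(t))$ eventually decreases to a limit $V_\infty\ge V(x^*)$.
Suppose that $V_\infty>V(x^*)$. Then the solution eventually stays in the compact set
\[
Z=\{x\in X_R\cap(x^*+S)\mid V(x)\ge V_\infty\}.
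\]
No slope $r\in S^\perp$ is active at a point $x\in Z$, since otherwise
$V(x)=\sca{r}{x}-b_r=\sca{r}{x^*}-b_r\le V(x^*)$.
For each of the finitely many slopes $r$, the subset of $Z$ on which $r$ is active is compact,
and $\sca{r}{f}<0$ there by \eqref{decrease}.
Hence the right derivative of $V(x(t))$ is eventually at most a negative constant.
This is impossible, because $V$ is bounded below.

Therefore $V_\infty=V(x^*)$, and all limit points of the solution lie in $K$.
By \eqref{sandwich}, $R_\infty\le R/4$.
Letting $R$ decrease, we get $R_\infty\le\max(R_\infty,R_0)/4$, that is, $R_\infty\le R_0/4$.

\emph{Statement 3.}
The set $K\cap(x^*+S)$ is nonempty, compact, convex, and forward invariant.
By Brouwer's theorem, the time-$h$ map has a fixed point in it for every $h>0$.
Any limit point of these fixed points as $h\to0$ is a zero of $f$.
\end{proof}

\subsection{Main results}

We first treat general kinetics.

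\begin{theorem}\label{general}
For every weakly reversible network and every $L\ge1$, there is $\eps>0$ with the following property.
Let $\mu$ be an $L$-potential, and let $v$ be a kinetics that is $\eta$-aligned relative to $\mu$ for some $\eta<\eps$.
\begin{enumerate}
\item All positive solutions of \eqref{ode} exist for all $t\ge0$.
Every class is permanent and contains an equilibrium.
\item Every complex balancing equilibrium $x^*$ is linearly stable and a global attractor.
Moreover, every positive solution satisfies
\[
\|\mu(x(t))-\mu(x^*)\|\le\frac1{4\eps}\,\|\mu(x(0))-\mu(x^*)\|\qquad\text{for all } t\ge0 .
\]
\item If $\delta=0$, then every class contains exactly one equilibrium.
It is complex balancing, linearly stable, and a global attractor.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eps$ be as in Subsection~\ref{sec:att}.
Given $x^*\in\RR^n_>$, put $g_i(t)=\mu_i^{-1}(\mu_i(x_i^*)+t)$.
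Then $\Omega=\RR^n_>$ and $\xi(x)=\mu(x)-\mu(x^*)$.
Since $1/L\le g_i'/g_i\le L$, the map $u\mapsto g(Ru)$ is a chart with rate $R$.
For a circulation $\kappa$, set $w_a=v_a/\kappa_a$, so that the ODE in Proposition~\ref{attract} is \eqref{ode}.

Let $a,b$ be reactions in one linkage class, and let $x$ satisfy the premise of \eqref{order}.
Then $y_a\ne y_b$, and we let $c>0$ be as in Definition~\ref{aligned}.
As a function of $\xi$, the logarithm $\ln(w_a/w_b)$ has gradient $\tilde y_a-\tilde y_b$.
Integration along the segment from $0$ to $\xi=\xi(x)$ gives
\begin{equation}\label{ratio}
\begin{aligned}
c\,\Bigl(\ln\frac{w_a(x)}{w_b(x)}-\ln\frac{w_a(x^*)}{w_b(x^*)}\Bigr)
&\ge\sca{\xi}{y_a-y_b}-\eta\,\|y_a-y_b\|_1\|\xi\|\\
&>(\eps-\eta)\,\|y_a-y_b\|_1\,R_0 .
\end{aligned}
\end{equation}

1. Given a class, choose any point $x^*$ in it and any circulation $\kappa$.
There are finitely many pairs $a,b$.
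So, by \eqref{ratio}, condition \eqref{order} holds for a sufficiently large $R_0>0$.
By Proposition~\ref{attract}, all solutions exist for $t\ge0$,
those in the class eventually remain in the compact set $\|\xi\|\le R_0$,
and the class contains an equilibrium.

2. Choose $\kappa=v(x^*)$. Then $w_a(x^*)=1$ for all $a$, and \eqref{ratio} yields \eqref{order} with $R_0=0$.
Proposition~\ref{attract} gives the stated bound, hence Lyapunov stability,
and the convergence of all solutions in the class to $x^*$.

The linearization of \eqref{ode} at $x^*$ is
\[
\frac{dz}{dt}=\sum_a\kappa_a\,\sca{\tilde y_a(x^*)}{Hz}\,(y_a'-y_a),\qquad H=\diag(\mu_i'(x_i^*)).
\]
It has the form considered in Proposition~\ref{attract},
with $g=H^{-1}$, $\xi=Hz$, and $w_a=\sca{\tilde y_a(x^*)}{\xi}$.
The maps $u\mapsto H^{-1}Ru$ are charts with rate $0$.
Further, \eqref{order} holds with $R_0=0$, because
$c\,(w_a-w_b)\ge\sca{\xi}{y_a-y_b}-\eta\|y_a-y_b\|_1\|\xi\|$.
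Hence all solutions of the linearization that start in $S$ converge to $0$.
This means that $x^*$ is linearly stable.

3. By Statement 1, every class contains an equilibrium $x^*$.
Since $\delta=0$, the vector $v(x^*)$ is a circulation.
By Statement 2, $x^*$ attracts its class, so it is the only equilibrium there.
\end{proof}

Specializing to power laws, we obtain the stability theorem for generalized mass action systems.

\begin{theorem}\label{gmak}
For every weakly reversible network $(\cS,\cC,\cR)$ there is $\eps>0$ such that the following holds
for all kinetic complexes with deviation $\Delta<\eps$ and for all rate constants.
\begin{enumerate}
\item Every class is permanent and contains an equilibrium.
\item Every complex balancing equilibrium is linearly stable and a global attractor.
In particular, it is the only equilibrium in its class.
\item If $\delta=0$, then every class contains a complex balancing equilibrium,
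and all positive solutions converge exponentially to the equilibrium of their class.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{general} with $L=1$, $\mu_i=\ln$, and $\Delta<\eta<\eps$.
Convergence to a linearly stable equilibrium is exponential.
\end{proof}

The hypotheses of Statement 3 cannot be weakened.
Already for $\tilde y=y$, complex balancing equilibria exist for all rate constants
only if the network is weakly reversible and $\delta=0$ \cite{Horn72}.

Theorem~\ref{general} also covers power laws far from mass action.
Fix any $\lambda\in\RR^n_>$ and take $\mu_i=\lambda_i\ln$.
Then the conclusions of Theorem~\ref{gmak} hold whenever the vectors $(\tilde y_i/\lambda_i)_i$
have deviation below a threshold that depends only on the network and on $\lambda$.
Moreover, reactions with the same reactant complex may be given slightly different kinetic orders.

\section{Examples}\label{sec:exa}

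We discuss three reversible networks of deficiency zero.
Kinetic complexes that are not mentioned equal the corresponding complexes.

The first example shows why the classical proof does not extend.
Consider $A\rightleftharpoons0\rightleftharpoons B$,
and give $A$ the kinetic complex $A+\eta B$ with $\eta>0$, so that $\Delta\le\eta$.
For suitable rate constants, the ODE reads
\[
\frac{dx_A}{dt}=k\,(1-x_Ax_B^\eta),\qquad\frac{dx_B}{dt}=1-x_B ,
\]
with complex balancing equilibrium $(1,1)$ for every $k>0$.
Let $G_A(x_A)+G_B(x_B)$ be any differentiable function with $G_A'(x_A)>0$ for $x_A>1$, for instance the entropy.
At a point with $x_A>1$ and $x_Ax_B^\eta<1$, its time derivative is positive for large $k$.
Hence, however small $\eta$ is, no such function is a Lyapunov function for all rate constants.
The functions used in Proposition~\ref{attract} avoid this problem,
since they do not depend on $x_A$ in a strip around $x_A=1$.

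The second example shows that the sign vector conditions for existence and uniqueness
cannot replace the bound on $\Delta$. Consider
\[
\begin{array}{ccc}
A_i&\rightleftharpoons&B_i\\
\vdots&&\vdots\\
A_i+qA_{i-1}&&B_i+qB_{i-1}
\end{array}
\qquad i\in\mathbb Z/3\mathbb Z,\quad q>0 ,
\]
where the dots indicate the kinetic complexes.
The network is conservative, and the differences of the kinetic complexes along the reactions span $S$ itself.
So every class contains exactly one complex balancing equilibrium, for all rate constants,
by \cite[Theorem~3.10]{MR12}.
If all rate constants equal $1$, then $x^*=(1,\dots,1)$ is such an equilibrium.
On $S$, the Jacobian matrix at $x^*$ has the eigenvalues $-2(1+q\omega)$ with $\omega^3=1$.
For $q>2$, two of them have positive real part, and $x^*$ is unstable.
For small $q$, Theorem~\ref{gmak} gives global stability.

The third example shows that $\eps$ must depend on the network. Consider the bimolecular network
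\[
0\rightleftharpoons A_1,\qquad2A_i\rightleftharpoons A_{i+1}\quad(i=1,\dots,n-1),
\]
and give the complex $0$ the kinetic complex $\eta A_n$, so that $\Delta\le\eta$.
Here $S=\RR^n$. If all rate constants equal $1$, the positive equilibria are given by
\[
x_1=x_n^\eta\qquad\text{and}\qquad x_{i+1}=x_i^2 .
\]
For $\eta=2^{1-n}$, they form a curve, so none of them is linearly stable or a global attractor.
Hence $\eps\le2^{1-n}$.
In the other direction, Proposition~\ref{explicit} guarantees linear stability for all rate constants
whenever $\|\tilde y-y\|_1\le(32n)^{-n}$ for all complexes $y$.

\section{Conclusion}\label{sec:con}

The Deficiency Zero Theorem is valued because it needs no knowledge of the rate constants.
Theorems~\ref{general} and~\ref{gmak} show that it needs no exact knowledge of the rate laws either.
Existence, uniqueness, linear stability, and global attraction all persist
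under errors in the kinetic orders, up to a size determined by the network alone.

Two questions remain open here.
The first is to determine the best threshold for global stability, or to bound it explicitly, for networks of biochemical interest.
The second is whether the threshold in Theorem~\ref{general} can be chosen independently of $L$,
and whether activities that saturate at large concentrations can be admitted.

\appendix
\section{An explicit bound for linear stability}

For integer complexes, the local part of Theorem~\ref{gmak} has a direct and quantitative proof.

\begin{proposition}\label{explicit}
Consider a weakly reversible network with $\cC\subset\mathbb Z^n$, and let $b=\max_{y\in\cC}\|y\|_1$.
Assume that $\|\tilde y-y\|_1\le\eta:=(8mb)^{-s}$ for all $y\in\cC$.
Then, for all rate constants, every complex balancing equilibrium is linearly stable.
\end{proposition}

\begin{proof}
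Let $x^*$ be complex balancing, $\kappa=v(x^*)$, and $H=\diag(1/x_i^*)$.
Let $N$, $Y$, and $\tilde Y$ be the matrices with columns $y_a-y_a'$, $y_a$, and $\tilde y_a$, for $a\in\cR$.
The Jacobian matrix at $x^*$ is $-\tilde MH$ with $\tilde M=N\diag(\kappa)\tilde Y^T$.
Its restriction to $S$ has the characteristic polynomial
\[
\tilde p(\lambda)=\sum_{j=0}^s\tilde c_j\lambda^{s-j},\qquad
\tilde c_j=\sum_{|I|=j}\det H_{II}\,\det\tilde M_{II}.
\]
Define $M$, $p$, and $c_j$ in the same way with $Y$ in place of $\tilde Y$.

Since $\kappa$ is a circulation, the symmetric part of $M$ is $\frac12N\diag(\kappa)N^T$.
If the symmetric part of a real matrix is positive semidefinite,
its determinant is at most that of the matrix (Ostrowski--Taussky inequality).
With the Cauchy--Binet formula and $\kappa_F=\prod_{a\in F}\kappa_a$, this gives, for $|I|=j$,
\[
\det M_{II}\ge2^{-j}\sum_{|F|=j}\kappa_F\,(\det N_{IF})^2 .
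\]
In particular, $c_s>0$.
By multilinearity, $|\det\tilde Y_{IF}-\det Y_{IF}|\le j\eta(2b)^{j-1}$.
The minors of $N$ are integers, so $|\det N_{IF}|\le(\det N_{IF})^2$.
A second application of the Cauchy--Binet formula therefore yields
\begin{equation}\label{coeff}
|\tilde c_j-c_j|\le2^j\,j\eta\,(2b)^{j-1}\,c_j\le\tfrac14\,m^{-s}\,c_j .
\end{equation}

The circulation $\kappa$ is a positive combination of directed cycles of length at most $m$.
For $z\in\mathbb C^n$, a cycle contributes to $z^*Mz$ a positive multiple of $\zeta^*(\mathrm{Id}-P)\zeta$,
where $P$ is a cyclic permutation matrix and $\zeta$ lists the numbers $y^Tz$ along the cycle.
The matrix $\mathrm{Id}-P$ is normal, and its eigenvalues lie in the sector $|\arg|\le\pi/2-\pi/m$ (including $0$).
Hence $z^*Mz$ lies in this sector, and so do the eigenvalues of $MH$, which is similar to $H^{1/2}MH^{1/2}$.
Thus $p(\lambda)=\prod_{k=1}^s(\lambda+\lambda_k)$ with nonzero $\lambda_k$ in the sector.

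For real $\omega\neq0$, the angle between $\mathrm i\omega$ and $\lambda_k$ is at most $\pi-\pi/m$. So, for all real $\omega$,
\[
|\mathrm i\omega+\lambda_k|\ge\sin\Bigl(\frac{\pi}{2m}\Bigr)(|\omega|+|\lambda_k|)\ge\frac{|\omega|+|\lambda_k|}{m}.
\]
Together with \eqref{coeff}, we obtain
\[
|p(\mathrm i\omega)|\ge m^{-s}\sum_{j=0}^sc_j|\omega|^{s-j}>|\tilde p(\mathrm i\omega)-p(\mathrm i\omega)| .
\]
Hence none of the monic polynomials on the segment from $p$ to $\tilde p$ has a root on the imaginary axis.
All roots of $p$ have negative real part, and therefore so do all roots of $\tilde p$.
\end{proof}

\end{document}
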